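# The 2-point form factor of a rectangular billiard with a weak flux line, beyond the diagonal approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 2-point correlation form factor $K_2(\tau)$ of a rectangular billiard with a weak Aharonov–Bohm flux $\alpha$ is computed to first order in $\alpha$. The calculation is rigorous, concerns the exact eigenvalues, and reaches times of the order of the Heisenberg time. We average over the energy $E\sim k^2$ and the aspect ratio, and assume $\alpha\le k^{-1+\delta}$ for a small $\delta>0$. When the ratios of the flux line coordinates to the sides are irrational, $(1-K_2)/\alpha$ is asymptotically an explicit function of the single variable $\tau^3(\alpha k)^2$. This function equals 3 at the origin, in agreement with the periodic orbit formula $1-3\alpha+4\alpha^2$ of Bogomolny, Giraud and Schmit. At infinity it equals $32/\pi^2$. Hence for every fixed $\tau>0$, however small, $K_2(\tau)=1-32\alpha/\pi^2+o(\alpha)$, and in this regime the diagonal approximation gives the wrong value of $K_2(0)$. The corrected coefficient is also found for rational positions of the flux line.

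## 1 Introduction

Rational polygons and rectangles with flux lines are the standard examples of pseudo-integrable systems [1]. Their energy levels are found numerically to follow neither Poisson nor random matrix statistics [2]. The usual measure of this intermediate behaviour is the level compressibility $K_2(0)$, obtained from the form factor by taking first the high energy limit and then $\tau\to0$.

Bogomolny, Giraud and Schmit [3] evaluated it in Berry's diagonal approximation [4]. For a rectangle with a flux $0\le\alpha\le1/2$ they found
$$K_2^{\rm diag}(0)=1-12\alpha(1-\alpha)\,\overline{\eta}+6\alpha\,\overline{\eta^2},\tag{1}$$
where $\eta$ is the fraction of a periodic orbit family that encircles the flux. For a generic position of the line this equals $1-3\alpha+4\alpha^2$. They argued that diffractive orbits do not affect $K_2(0)$. They also conjectured that multiple diffraction near optical boundaries sums to a function of $\tau$ times a power of $k$, which vanishes at infinity. The summation itself was left open.

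The diagonal calculation was later extended to barrier billiards [5], where it agrees with a random matrix model of the transfer operator [6]. High energy numerical data for triangles are discussed in [7]. Individual diffractive terms near optical boundaries were obtained in [8], and expansions beyond the diagonal approximation exist for scatterers with a bounded diffraction coefficient [9]. To our knowledge, the form factor of a rectangle with a flux line has not been derived from the Schrödinger equation at any fixed $\tau>0$. Without the flux, Poisson pair correlation is a theorem for generic flat tori and rectangles [10].

Here we carry out the summation for a weak flux and bound all the neglected terms. The conjectured scaling does occur, in the variable $\tau(\alpha k)^{2/3}$. But the diffractive term does not vanish at infinity, and it changes the coefficient 3 into $32/\pi^2$.

Three earlier ideas enter the proof. The splitting of momentum space into resonant lines comes from the theory of periodic Schrödinger operators [11]. Narevich, Prange and Zaitsev described the states near one resonant torus of a billiard with a flux line by a one-dimensional step potential [12]. The counting of two-level resonances for matrix elements that decay as the inverse distance is due to Levitov [13], and it gives the compressibility of almost diagonal random matrices [14]. In those ensembles the diagonal entries are independent. No such assumption is made here.

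Section 2 gives the definitions and the result. Section 3 reduces the billiard to one-dimensional operators, which are analysed in Section 4. Their contributions are summed in Section 5, and Section 6 discusses the scope of the result. The Appendices treat the singularity at the flux line and a lattice point estimate.

## 2 The form factor at weak flux

### 2.1 Definitions

Take a rectangle with sides $a=\pi\mu^{-1/2}$, $b=\pi\mu^{1/2}$ and Dirichlet boundary conditions. In units $\hbar=2m=1$ its mean level density is $\bar d=\pi/4$, and its levels are
$$e_m=\mu m_1^2+m_2^2/\mu,\qquad m_1,m_2\ge1 .$$
Put a flux $\alpha$ at $\vec r_0=(\epsilon_1a,\epsilon_2b)$, with $0<\epsilon_i<1$ fixed. Let $E_j$ be the eigenvalues of the usual (Friedrichs) Aharonov–Bohm operator.

Fix smooth probability densities $w$ and $\psi$ with compact supports in $(0,\infty)$ and $(1,2)$, and write
$$\langle\,\cdot\,\rangle=\iint(\,\cdot\,)\,w(\mu)\,\psi(E/k^2)\,d\mu\,\frac{dE}{k^2}.$$
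Fix also a real smooth function $\hat f$ with compact support in $(1/2,2)$, such that $h=\hat f^{\,2}$ has integral 1. Set
$$f(u)=\int\hat f(s)e^{-isu}ds,\qquad \Gamma(u)=\int h(s)\cos(su)\,ds .$$
With $T=2\pi\bar d\,\tau$, define
$$K_2(\tau)=\frac{T}{2\pi\bar d}\,\big\langle|\mathcal N|^2\big\rangle,\qquad \mathcal N(E)=\sum_jf\big(T(E_j-E)\big).\tag{2}$$
This is the usual form factor, smoothed over the times $s\tau$ with the weight $h(s)$. The weight may be concentrated as near to $s=1$ as one wishes. For Poisson levels $K_2=1$.

### 2.2 The result

For $\theta=(\theta_1,\theta_2)$ define the $2\pi$-periodic function
$$W_\theta(\varphi)=\sum_{n\ne0}W_ne^{in\varphi},\qquad W_n=\frac{4}{i\pi n}\sin n\theta_1\,\sin n\theta_2 .\tag{3}$$
If $0\le\theta_2\le\theta_1\le\pi/2$, it is the odd step function equal to 2 on $(\theta_1-\theta_2,\theta_1+\theta_2)$ and to 0 on the rest of $(0,\pi)$. Other values of $\theta$ give shifts or reflections of such functions. Thus $W_\theta$ takes each of the values $\pm2$ on a fraction $\eta/2$ of the circle, where
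$$\eta=\frac2\pi\min_i{\rm dist}(\theta_i,\pi\mathbb Z).$$

For $\kappa,v>0$ let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of
$$\kappa(-i\partial_\varphi+\beta)^2+vW_\theta(\varphi)\tag{4}$$
on the circle, and let $\lambda_i^0$ be those at $v=0$. Put
$$I(\kappa,v,\theta)=2\kappa\int_0^1d\beta\sum_{i,j}\Big(\Gamma(\lambda_i^0-\lambda_j^0)-\Gamma(\lambda_i-\lambda_j)\Big),\tag{5}$$
$$\Phi(x)=\frac3{\pi^2}\int_0^\infty dy\int_{[0,2\pi]^2}\frac{d\theta}{4\pi^2}\;I(xy^2,1/y,\theta).\tag{6}$$
The convergence of (5) and (6) is proved below.

**Theorem.** *There is an absolute constant $\delta>0$ with the following property. Fix $\tau_0>0$ and let $k\to\infty$ with*
$$0<\alpha\le k^{-1+\delta},\qquad\tau\le\tau_0,\qquad\frac{\alpha k\tau}{\ln k}\to\infty .\tag{7}$$
*Set $x=T^3(\alpha k)^2$.*

*(i) If $\epsilon_1$ and $\epsilon_2$ are irrational, then*
$$K_2(\tau)=1-\alpha\int\psi(u)\,\Phi(xu)\,du+o(\alpha).\tag{8}$$
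*The function $\Phi$ is continuous, with $\Phi(0^+)=3$ and $\Phi(\infty)=32/\pi^2$.*

*(ii) If $x\to\infty$, in particular if $\tau$ is fixed, then for every position of the flux line*
$$K_2(\tau)=1-8\,c(\epsilon_1)\,c(\epsilon_2)\,\alpha+o(\alpha).\tag{9}$$
*Here $c(\epsilon)=2/\pi$ for irrational $\epsilon$, and $c(p/q)=q^{-1}\cot(\pi/2q)$ for coprime $p,q$.*

We use the following notation. Put $\Lambda=\alpha k$, $L=\ln k$ and $[u]=1+|u|$. The sign $\lesssim$ hides constants that depend only on the fixed data, and $A\lessapprox B$ means $A\lesssim k^{C\delta}B$. Exponents denoted by $C$ are absolute. By (7), $\Lambda$, $L$ and $1/T$ are all $\lessapprox1$.

Two auxiliary lengths in momentum space are $Q=k^\gamma$ and $r=Q^{C_0}$. We choose first $C_0$ large, then $\gamma$ small, and finally $\delta$ much smaller than $\gamma$.

## 3 Reduction to one-dimensional problems

### 3.1 Preliminary calculations

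Define
$$S(q)=\sin\pi q_1\epsilon_1\,\sin\pi q_2\epsilon_2,\qquad \Omega(m,n)=\frac{4\alpha}{i\pi}\,\frac{(m\times n)\,S(m-n)}{e_{m-n}},\tag{10}$$
with $m\times n=m_1n_2-m_2n_1$ and $\Omega(m,m)=0$.

Appendix A shows that, up to an error $O(k^{-10})$ in $\mathcal N$, the billiard may be replaced by a Hermitian matrix $H_0+V$. Its indices, called sites, satisfy $|m|\le k^C$. We have $H_0={\rm diag}(e_m)$ and
$$|V_{mn}|\lesssim\alpha\Big(1+\frac{|n|}{[m-n]}\Big),\qquad V_{mm}=O(\alpha).\tag{11}$$
For $|m|,|n|\le k^2$ we have more precisely
$$V_{mn}=\sum_{\zeta_1,\zeta_2=\pm1}\zeta_1\zeta_2\,\Omega\big(m,(\zeta_1n_1,\zeta_2n_2)\big)+O(\alpha),\qquad V_{mm}=\frac{8\alpha}{\pi}S(m)^2+O(\alpha^2L).\tag{12}$$

From now on $\mu$ lies in a fixed compact interval of $(0,\infty)$ containing the support of $w$. Let $\mathcal S=\{c_1k\le|m|\le c_2k\}$, with constants chosen so that $\mathcal S$ contains all sites with $k^2/4\le e_m\le8k^2$. Put
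$$m_*=\min(m_1,m_2),\qquad\mathcal B=\{m\in\mathcal S:\ m_*\ge k/Q^2\},\qquad D(m,n)=\max_i|m_i^2-n_i^2| .$$

The short range part of $V$ is defined by $V^s_{mn}=\Omega(m,n)$ if $m,n\in\mathcal B$ and $|m-n|\le Q$, and $V^s_{mn}=0$ otherwise. We call its non-zero entries hops. Write $V^r=V-V^s$ and $H_s=H_0+V^s$. Let $\mathcal N_s,K^s$ and $\mathcal N_0,K^0$ be the quantities (2) for $H_s$ and $H_0$.

For $H_0$, the integral over $E$ gives
$$K^0=\frac1{\bar dk^2}\int w\,d\mu\sum_{m,n}\psi(e_m/k^2)\,\Gamma\big(T(e_m-e_n)\big)+o(1/k).$$
The error is justified, in a more general case, before (20). The terms with $m=n$ give $1+O(1/k)$.

For $m\ne n$ use the variables $(s\mu,s/\mu)$, in which the phase $sT(e_m-e_n)$ is linear. Integration by parts bounds the term by any negative power of $[TD(m,n)]$. One coordinate of $m$ is of order $k$, so only the $n$ that share this coordinate matter. Their total is $O(kL/T)$. Hence
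$$K^0=1+O\big(L/(kT)\big)=1+o(\alpha).\tag{13}$$

### 3.2 Removal of large momentum transfers

We show that
$$K_2=K^s+o(1/k).\tag{14}$$
Let $z=E+i$ and
$$g_m=|e_m-z|^{-1},\qquad g={\rm diag}(g_m),\qquad Z=\sum_mg_m,\qquad X_{s}=g^{1/2}V^{s}g^{1/2},\qquad X_{r}=g^{1/2}V^{r}g^{1/2}.$$
Denote by $\langle\cdot\rangle'$ the uniform average over $\mu$ and $E\in[k^2/2,4k^2]$. Appendix B gives, for distinct $m,n\in\mathcal S$,
$$\langle Zg_m\rangle'\lessapprox k^{-2},\qquad\langle Z^2\rangle'\lessapprox1,\qquad\langle Zg_mg_n\rangle'\lessapprox k^{-2}\Big(\frac1{D(m,n)}+\frac{k^{-1/3}}{m_*}+\frac{k^{-1/3}}{n_*}\Big).\tag{15}$$
We claim that the Hilbert–Schmidt norms satisfy
$$\langle Z\|X_s\|_2^2\rangle'\lessapprox\frac1k,\qquad\langle Z\|X_r\|_2^2\rangle'\lessapprox\frac1{kQ}.\tag{16}$$

For $n\notin\mathcal S$ we have $g_n\lesssim(k^2+|n|^2)^{-1}$. By (11), the entries with an index outside $\mathcal S$ add only $O(\alpha^2LZ)$ to the squared norms.

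Inside $\mathcal S$, the entries with $n-m=q\neq0$ are $O(\Lambda/|q|)$. Also
$$\sum_{m}\frac1{D(m,m+q)}\lesssim\frac{kL}{|q|},\qquad\sum_{m\in\mathcal S}\frac1{m_*}\lesssim kL .$$
Summing (15) over $q$ gives the first bound in (16), and the second for the entries with $|q|>Q$.

There remain the entries of $V^r$ in $\mathcal S$ with $|q|\le Q$.

- If both sites lie in $\mathcal B$, the entry is $O(\alpha Q^2)$ by (12). These entries contribute $\lessapprox\alpha^2Q^6$.
- Otherwise both sites are near an axis, say $m_1,n_1\le2k/Q^2$. If $m_2=n_2$, the terms with $\zeta_2=1$ in (12) vanish, so the entry is $O(\alpha)$.
- If instead $m_2\ne n_2$, then $|e_m-e_n|\gtrsim k$, so $g_mg_n\lesssim(g_m+g_n)/k$. There are $O(k^2/Q^2)$ such sites, and they contribute $\lessapprox1/(kQ^2)$.

This proves (16).

Next we bound the resolvent. For any Hermitian $V'$ obeying (11), put $G(z)=(H_0+V'-z)^{-1}$. Then
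$$\|g^{-1/2}G(z)g^{-1/2}\|\lessapprox1 .\tag{17}$$
To see this, take $z_0=E+iy_0$ with $y_0=\Lambda^2L^3$. The sum of $|e_n-z_0|^{-1}$ along one lattice row is $O(y_0^{-1/2})$. Therefore
$$\sup_m\sum_n\frac{|V'_{mn}|}{|e_n-z_0|}\lesssim\Lambda Ly_0^{-1/2}+\alpha L=o(1).$$
The Schur test and the Neumann series give $G(z_0)=|H_0-z_0|^{-1/2}M_0|H_0-z_0|^{-1/2}$ with $\|M_0\|\le2$. Inserting this into
$$G(z)=G(z_0)+(z-z_0)G(z_0)^2+(z-z_0)^2G(z_0)G(z)G(z_0)$$
bounds the left side of (17) by $O(y_0)$. In particular $|{\rm Tr}\,G(z)|\lessapprox Z$.

Let $J=(H_0-z)g$, which is unitary. For $V'=V$ and $V'=V^s$ the operators in (17) are $M=(J+X_s+X_r)^{-1}$ and $M_s=(J+X_s)^{-1}$. They satisfy
$$M-M_s=-M_sX_rM_s+M_sX_rMX_rM_s,\qquad\|M_s-J^{-1}\|_2\lessapprox\|X_s\|_2 .$$
Hence
$$\Big|{\rm Tr}\,gM-{\rm Tr}\,gM_s+\sum_m\frac{V_{mm}}{(e_m-z)^2}\Big|\lessapprox\|X_r\|_2\big(\|X_r\|_2+\|X_s\|_2\big).\tag{18}$$
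Since $V^s$ has zero diagonal, the same expansion gives $|{\rm Tr}\,gM_s-{\rm Tr}\,gJ^{-1}|\lessapprox\|X_s\|_2^2$.

We have $(u-i)^{-1}=i\int_0^\infty e^{-itu-t}dt$. So $\mathcal N$ is the convolution of ${\rm Tr}\,G(E+i)$ with a kernel whose Fourier transform is $-ie^t\hat f(t/T)/T$. This kernel is bounded by every negative power of $[TE]$. Moreover $Z(E)\lesssim[E-E']Z(E')$. Thus (16), (18) and the Cauchy–Schwarz inequality give
$$\mathcal N=\mathcal N_s+\mathcal N_1+\mathcal R,\qquad\mathcal N_1=T\sum_mV_{mm}f'\big(T(e_m-E)\big),$$
$$\langle Z|\mathcal R|\rangle\lessapprox k^{-1}Q^{-1/2},\qquad\langle Z|\mathcal N_s-\mathcal N_0|\rangle\lessapprox k^{-1}.$$

Each of $|\mathcal N|$, $|\mathcal N_s|$ and $|\mathcal N_1|/\alpha$ is $\lessapprox Z$. It therefore remains only to bound ${\rm Re}\langle\mathcal N_1\overline{\mathcal N_0}\rangle$. Replace $V_{mm}$ by $8\alpha S(m)^2/\pi$, at a cost $\lessapprox\alpha^2$. The calculation leading to (13) then applies, with an extra factor $-8isT\alpha S(m)^2/\pi$. The terms $m=n$ are purely imaginary, and the others total $\lessapprox\alpha/k$. This proves (14).

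### 3.3 Distant pairs of sites

Let $U(t)=e^{-itH_s}$ and
$$\Gamma_{mn}={\rm Re}\int h(s)\,U_{mm}(sT)\,\overline{U_{nn}(sT)}\,ds .$$
We need three facts. They hold for bounded $t$ and for any Hermitian perturbation with zero diagonal, range $Q$ and entries $O(\Lambda/|m-n|)$. Their exponents do not depend on $C_0$.

**(a) Energy conservation.** The spectral measure of the site $m$ has mean $e_m$ and variance $\lesssim Q^C$. By Chebyshev's inequality, the site contributes $O(Q^C[E-e_m]^{-2})$ to $\mathcal N_s$, and
$$|\Gamma_{mn}|\lesssim Q^C[e_m-e_n]^{-2}.\tag{19}$$

**(b) Locality.** The absolute row sums of the perturbation are $O(\Lambda Q)$. The Dyson terms of order above $Q^2$ are therefore $O(k^{-\infty})$, together with their derivatives in $s$ and $\mu$. To this accuracy $U_{mm}$ depends only on the sites within distance $Q^3$ of $m$.

**(c) Non-resonant hops.** Deleting a set of hops with $|e_l-e_{l'}|\ge\Delta$ changes $U(t)$ by $O(Q^C/\Delta)$ in norm. Indeed, the deleted part is a commutator $H_0Y-YH_0$, with $Y$ anti-Hermitian and $\|Y\|\lesssim Q^C/\Delta$. Conjugation by $e^Y$ removes it up to $O(Q^C/\Delta)$. If all hops from $m$ are of this kind, unitarity gives $1-|U_{mm}|^2\lesssim Q^C/\Delta^2$.

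Expand $|\mathcal N_s|^2$ as a sum over pairs of sites $m,n$, and replace $\psi(E/k^2)$ by $\psi(e_m/k^2)$. The two differ by $O(|E-e_m|/k^2)$, so by (a) and (B.1) the error is $O(Q^Ck^{-2})$. Integration over $E$ now gives
$$K^s=\frac1{\bar dk^2}\int w\,d\mu\sum_{m,n}\psi(e_m/k^2)\,\Gamma_{mn}+O(Q^Ck^{-2}).\tag{20}$$

Write $U_{mm}(sT)=e^{-isTe_m}a_m$, and use again the variables $(s\mu,s/\mu)$. On the sites retained in (b), the derivatives of $sT(H_s-e_m)$ have norm $O(kQ^3)$. Derivatives of $a_m$ of order $j$ are therefore $O((kQ^3)^j)$. Repeated integration by parts shows that a term of (20) with $D(m,n)\ge kQ^5$ is $O(k^{-\infty})$. The same holds for $H_0$.

If $D(m,n)<kQ^5$ and one of the sites is in $\mathcal B$, then $|m-n|\lesssim Q^7$, which is less than $r$. If neither site is in $\mathcal B$, then $\Gamma_{mn}$ equals its value $\Gamma^0_{mn}$ for $H_0$. Together with (13) and (14) this gives
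$$K_2=1+\frac1{\bar dk^2}\int w\,d\mu\sum_m\psi(e_m/k^2)\sum_{|n-m|\le r}(\Gamma_{mn}-\Gamma^0_{mn})+o(\alpha).\tag{21}$$

### 3.4 Resonant lines

Put $B(m,d)=\mu m_1d_1+m_2d_2/\mu$. Let $b_m$ be the minimum of $|B(m,d)|$ over primitive integer vectors with $|d|\le r$. For $|l-m|\le2r$ and $|jd|\le r$,
$$e_{l+jd}-e_l=2jB(m,d)+O(r^2).$$
Counting lattice points in strips, the number of $m\in\mathcal S$ with $b_m\le u$ is $O(r^2k[u])$.

If $b_m>k^{1/4}$, then (a) and (c) bound the inner sum in (21) by $O(r^Cb_m^{-2})$. All such sites together give $O(r^Ck^{3/4})$, which is negligible.

Suppose now that $|B(m,d)|\le k^{1/4}$. For $d'$ not parallel to $d$, with $|d'|\le r$, we have $|B(m,d)|+|B(m,d')|\gtrsim k/r$. So $\pm d$ is unique, and near $m$ every step in another direction changes the energy by $\gtrsim k/r$. By (a)–(c) we may delete those hops and keep only $n\in m+\mathbb Zd$. The error is $O(r^C/k)$ for each of $O(r^2k^{5/4})$ sites, again negligible.

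If $|d|>Q$ or $d_1d_2=0$, there are no hops along $d$. If $d_1d_2>0$, the inequality $|B(m,d)|\le k^{1/4}$ is impossible. We are left with primitive $d$ such that
$$d_1>0>d_2,\qquad|d|\le Q .$$
In this case $m_*\gtrsim k/Q$, so all the sites concerned lie in $\mathcal B$.

Label the line $m+\mathbb Zd$ by the positive integer $\ell=d\times m$, and its sites by $p=B(m,d)/e_d\in\beta+\mathbb Z$. Then
$$e_m=\frac{\ell^2}{e_d}+e_d\,p^2,\qquad\Omega(m+jd,m)=\frac{\alpha\ell}{e_d}\,W_j,$$
where $W_j$ is given by (3) with $\theta=\theta_d=(\pi d_1\epsilon_1,\pi d_2\epsilon_2)$. Up to an additive constant, $T$ times the operator on the line is therefore (4), with
$$\kappa=Te_d,\qquad v=T\alpha\ell/e_d,\tag{22}$$
and with only the harmonics $|j|\le Q/|d|$ retained. By (b) we may regard the line as infinite.

There are $O(Q^3k)$ relevant lines. We make three further changes and bound their cost per line.

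First, let $P$ be the integer part of $k^{1/4}$. We replace the condition $|B(m,d)|\le k^{1/4}$ by $|p|<P$, and $\psi(e_m/k^2)$ by $\psi(\ell^2/e_dk^2)$. The sites added or removed give $O(r^Cp^{-2})$ each. The cost is $O(r^Ck^{-1/4})$.

Second, we have $\beta=\ell\,\gamma_d(\mu)$ modulo 1, where $\gamma_d=B(d',d)/e_d$ and $d\times d'=1$. Its derivative satisfies
$$|\gamma_d'|=\frac{2\mu|d_1d_2|}{(\mu^2d_1^2+d_2^2)^2}\gtrsim Q^{-3}.$$
At fixed $\beta$, the contribution of the line has $\mu$-derivative $O(r^CP^2)$ and $\ell$-derivative $O(r^CP/k)$, by (b). Since $\ell\gtrsim k$, one integration by parts in $\mu$ replaces the contribution by its mean over $\beta\in[0,1]$. The sum over $\ell$ may then be replaced by an integral. The cost is $O(r^Ck^{-1/2})$.

Third, we extend the sum to all pairs $p$, $p+j$ in $(-P,P)$. The added pairs have $|j|>r/Q$, and there are two cases.

- If $|2p+j|\ge|j|/2$, then (19), integrated over $p$, gives $O(Q^C|j|^{-3})$.
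- Otherwise $|p|$ and $|p+j|$ are at least $|j|/4$. By (a) and (c), the summand is $\lesssim Q^C\min(|j|^{-1},[j(2p+j)]^{-2})$. Its integral over $p$ is $O(Q^C|j|^{-3/2})$.

The sum over $j$ is $O(Q^Cr^{-1/2})$, which is $O(Q^{-4})$ for large $C_0$. Discarding the pairs and hops that cross $|p|=P$ costs a further $O(r^C/P)$, by (a)–(c).

The line is now a matrix of size $2P$. For a finite matrix the sum of $\Gamma_{mn}$ over all pairs of sites equals $\sum_{i,j}\Gamma(\lambda_i-\lambda_j)$. Let $\tilde I_d$ be the quantity (5) for this matrix. Substitute $E=\ell^2/e_d$ and put
$$R=T\alpha\sqrt E,\qquad y_d=\sqrt{e_d}/R,\qquad x_E=T^3\alpha^2E .$$
Then (22) reads $\kappa=x_Ey_d^2$ and $v=1/y_d$. Using $d\ell=\sqrt{e_d}\,dE/(2\sqrt E)$ and $\bar d=\pi/4$, we obtain
$$\frac{1-K_2(\tau)}{\alpha}=\Big\langle\frac1{\pi R^2}\sum_{|d|\le Q}\frac{\tilde I_d}{y_d}\Big\rangle+o(1).\tag{23}$$

## 4 The one-dimensional problem

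All estimates in this Section are uniform in $\theta$. The eigenvalues are even and 1-periodic in $\beta$, and $|\lambda_i-\lambda_i^0|\le2v$.

### 4.1 First case: large $\kappa$ or high levels

Take $n_0\ge1$ with $\kappa n_0\ge C(1+v)$, for a large constant $C$. Let $I_{\rm tail}$ be the part of (5) with $\max(i,j)>n_0$. The terms with $i=j$ cancel.

Consider a pair $n,n+1$ with $n\ge n_0$. As $\beta$ runs over $[0,1/2]$, the difference $u=\lambda^0_{n+1}-\lambda^0_n$ runs linearly over $[0,\kappa n]$. For $u\le\kappa n/2$, all other free levels are at a distance $\gtrsim\kappa n$ from the pair. The two states are coupled by $vW_{\pm n}$, so
$$\lambda_{n+1}-\lambda_n=\sqrt{u^2+4v^2|W_n|^2}+O\big(v^2/\kappa n\big).$$
The remainder changes the $u$-integral of $\Gamma$ by $O(v^2(1+v)/\kappa n)$. The range $u>\kappa n/2$ gives $O(v(\kappa n)^{-2})$. In (5) this $u$-integral has the weight $4/n$.

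For $j\ge i+2$ we have $\lambda_j^0-\lambda_i^0\gtrsim\kappa j(j-i)$, so the summand is $O(v(\kappa j(j-i))^{-2})$. Adding up,
$$I_{\rm tail}=\sum_{n\ge n_0}\frac2n\,\mathcal J(v|W_n|)+O\Big(\frac{v(1+v)^2}{\kappa n_0}\Big),\tag{24}$$
where
$$\mathcal J(t)=\int_{\mathbb R}\Big(\Gamma(u)-\Gamma\big(\sqrt{u^2+4t^2}\big)\Big)du=2\pi t\int h(s)\,J_1(2ts)\,ds .$$
The Bessel form follows from $\int\Gamma=0$ and the $s$-derivative of
$$\int_{\mathbb R}\frac{\sin\big(s\sqrt{u^2+4t^2}\big)}{\sqrt{u^2+4t^2}}\,du=\pi J_0(2ts).$$
Since $h$ is smooth and $\int_0^\infty J_1(u)\,du/u=1$,
$$|\mathcal J(t)|\lesssim\min(t^2,1),\qquad\int_0^\infty\mathcal J(t/y)\,dy=2\pi t .\tag{25}$$

Eq. (24) shows that (5) converges locally uniformly, so $I$ is continuous. With $n_0=1$ it gives, locally uniformly in $v$,
$$\lim_{\kappa\to\infty}I=I_\infty(v,\theta)=\sum_{n\ge1}\frac2n\,\mathcal J(v|W_n|).\tag{26}$$

The partial Fourier sums of $W_\theta$ are uniformly bounded. So (24) also holds for $\tilde I_d$, with the sum restricted to the retained harmonics.

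### 4.2 Second case: small $\kappa$

Let $\kappa\le1$ and $\mathcal L=\ln(2+v+v^{-1}+\kappa^{-1})$. Take $n_0$ of order $(C+v+\kappa^{-1})^{10}$, so that $I_{\rm tail}=O(\kappa v/(1+v))$. Put $F(E)=\sum_{i\le n_0}f(\lambda_i-E)$, and mark the free case by a superscript 0. By Parseval's identity,
$$I-I_{\rm tail}=\frac\kappa\pi\iint\big(|F^0|^2-|F|^2\big)\,dE\,d\beta .$$

Let $N_\beta(E)$ be the counting function of (4). Dirichlet–Neumann bracketing on the at most four intervals where $W_\theta$ is constant gives
$$N_\beta(E)=\Theta(E)+O(1),\qquad\Theta(E)=\frac1{\pi\sqrt\kappa}\int_0^{2\pi}\sqrt{(E-vW_\theta)_+}\;d\varphi .\tag{27}$$
Hence $F=F_{\rm cl}+O(1)$, where
$$F_{\rm cl}(E)=\int f(\lambda-E)\,d\Theta(\lambda)=\int\hat f(s)\sqrt{\frac{\pi}{i\kappa s}}\,\big(1-2\eta\sin^2sv\big)\,e^{isE}ds .$$
The cut at $n_0$ is absorbed in the $O(1)$, because $\Theta'\lesssim1$ there. Both the $L^1$ norm and the supremum of $F_{\rm cl}$ are $O(\kappa^{-1/2})$.

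We also need the norm of $F-F^0$ in $L^1(dE\,d\beta)$. Put $\bar N=\int_0^1N_\beta\,d\beta$. By Floquet theory [15], for almost every $\beta$ the value $N_\beta(E)$ is the number of $p\in\beta+\mathbb Z$ with $2|p|<\bar N(E)$. Therefore
$$\int_0^1|N_\beta-N^0_\beta|\,d\beta=|\bar N-\bar N^0| .$$

For $|E|\le4v$ the right side is $O(1+\sqrt{v/\kappa})$, and for $E<-4v$ it vanishes. For $E>4v$, we use that $\pi\bar N$ is the mean advance of the Prüfer phase per period. This phase advances by $\pi\Theta$ on the constant pieces and jumps by $O(v/E)$ at each step. Since $W_\theta$ has mean zero,
$$|\bar N-\bar N^0|\lesssim\frac vE+\frac{v^2}{\kappa^{1/2}E^{3/2}} .$$
Integrating up to the level $n_0$ gives
$$\|F-F^0\|_1\lesssim\sum_{i\le n_0}\int_0^1|\lambda_i-\lambda_i^0|\,d\beta\lesssim v^{3/2}\kappa^{-1/2}+v\mathcal L .$$

Since $|F|,|F^0|\lesssim\kappa^{-1/2}$, a first consequence is
$$|I|\lesssim v^{3/2}+\sqrt\kappa\,v\mathcal L .\tag{28}$$
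Next expand $F$ and $F^0$ about their classical parts. The cross terms have integral $O(\kappa^{-1/2})$. The squares of the two bounded remainders differ in $L^1$ by $O(\kappa^{-1/2}+\|F-F^0\|_1)$. Hence
$$I=I_0+O\big(\sqrt\kappa\,(1+v^{3/2})+\kappa v\mathcal L\big),\qquad I_0=2\pi\int\frac{h(s)}s\Big(1-\big(1-2\eta\sin^2sv\big)^2\Big)ds .\tag{29}$$
The factor $1-2\eta\sin^2sv$ is the amplitude of a repeated periodic orbit family found in [3]. Thus the diagonal approximation corresponds to setting $\kappa=0$.

### 4.3 Bounds uniform in $\kappa$

To sum over $d$ we need two bounds valid for all $\kappa>0$. With some $c>0$ and $\xi=\sqrt{v/\kappa}$, they are
$$|I|\lesssim v^{1+c}\qquad(v\le2),\tag{30}$$
$$|I|\lesssim\sqrt v+\min\big(v/\xi,\ e^{C\xi}\big)\qquad(v\ge2).\tag{31}$$

We begin with (30). Let $\|2\beta\|$ be the distance from $2\beta$ to the integers. The free levels are at least $\kappa\|2\beta\|$ apart, and the first order shifts vanish. So
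$$|\lambda_i-\lambda_i^0|\lesssim\min\Big(v,\frac{v^2}{\kappa\|2\beta\|}\Big),$$
whose mean over $\beta$ is $O(v^{3/2}\kappa^{-1/2})$. Take $n_0$ of order $1+1/\kappa$. Use this bound for the first $n_0$ levels, and in place of $2v$ in the proof of (24). The result is $|I|\lesssim v^{3/2}(1+\kappa^{-1})^C$. This proves (30) if $\kappa\ge1$ or $\kappa\ge v^{1/4C}$. In the remaining case (28) proves it.

We turn to (31). If $\kappa v^2\le1$, it follows from (29). Otherwise take $n_0$ of order $Cv^{10}$, so that the tail is $O(1)$. Since $\Gamma$ decays rapidly, it suffices to show for every $u\ge1$ that
$$\kappa\int_0^1\#\{i<j\le n_0:\ \lambda_j-\lambda_i\le u\}\,d\beta\lesssim u\Big(\sqrt v+\min\big(v/\xi,e^{C\xi}\big)\Big).\tag{32}$$
The argument applies equally to the free levels.

The eigenvalues are the roots of $\Delta(E)=2\cos2\pi\beta$, where $\Delta$ is the Hill discriminant. Between $\lambda_i$ and $\lambda_j$ lies a critical point of $\Delta$, and $|\Delta|\ge2$ at every critical point [15]. By Taylor's formula, $\lambda_j-\lambda_i\le u$ implies
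$$\|2\beta\|\lesssim u\sup_{[\lambda_i,\lambda_i+u]}|\Delta''|^{1/2}.\tag{33}$$

Suppose first that $\lambda_i\ge8v+\kappa$. On the complex disc of radius $\frac12\sqrt{\kappa\lambda_i}\gtrsim\kappa i$ about $\lambda_i$, the local wave numbers $\sqrt{(E-vW_\theta)/\kappa}$ have comparable moduli and bounded imaginary parts. So $\Delta$ is bounded on this disc. By Cauchy's estimate and (33), the relevant $\beta$ have measure $O(\min(1,u/\kappa i))$. By (27) there are $O(1+u/\kappa i)$ choices of $j$. These levels give $O(u\ln n_0)$ in (32).

There are $O(1+\xi)$ lower levels, each with $O(1+\sqrt{u/\kappa})$ choices of $j$. For $\xi\ge1$ they therefore give $O(v/\xi+\sqrt{vu})$.

For these levels we also have $|\Delta(E)|\lesssim\exp\big(C\sqrt{(|E|+v)/\kappa}\big)$ for complex $E$. If $u\le\kappa$, Cauchy's estimate and (33) confine $\beta$ to a set of measure $O(e^{C\xi}u/\kappa)$. If $u>\kappa$, the direct count gives $O(u(1+\xi))$. In both cases the contribution is $O(ue^{C\xi})$. This proves (32), and hence (31).

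## 5 Explicit calculation of the form factor

### 5.1 The sum over directions

We first replace $\tilde I_d$ by $I$ in (23).

For $|d|>k^{3\delta}$, (24) applies with $n_0=1$, and both quantities are $O(v^2+v/\kappa)$. These $d$ contribute $O(Rk^{-3\delta}+T^{-1}k^{-6\delta})=o(1)$. In particular the restriction $|d|\le Q$ may be dropped.

For $|d|\le k^{3\delta}$, the numbers $\kappa$, $1/\kappa$ and $v$ are $\lessapprox1$. Take $n_0$ of order $Q^{1/4}$, so that both tails are $\lessapprox Q^{-1/4}$. The two operators have the same compression to $|p|\le Q^{1/2}$, and the remaining states have energy $\gtrsim\kappa Q$. By the min-max principle their first $n_0$ eigenvalues differ by $\lessapprox1/Q$. Hence $|\tilde I_d-I|\lessapprox Q^{-1/4}$, and
$$\frac{1-K_2(\tau)}{\alpha}=\Big\langle\frac1{\pi R^2}\sum_d\frac{I(x_Ey_d^2,\,1/y_d,\,\theta_d)}{y_d}\Big\rangle+o(1).\tag{34}$$
The sum is over all primitive $d$ with $d_1>0>d_2$, and $R\to\infty$ by (7).

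There are $O(R^2y^2)$ vectors with $y\le y_d\le2y$. For large $y$ they contribute $O(y^{-c})$, by (30). For small $y$ they contribute, by (31),
$$O\Big(\sqrt y+\min\big(1/\xi,\ ye^{C\xi}\big)\Big),\qquad\xi=(x_Ey^3)^{-1/2}.$$
For dyadic $y\le y_1$ the values of $\xi$ form a geometric progression. Splitting it at any $\xi_1>1$ bounds the total by $O(\sqrt{y_1}+1/\xi_1+y_1e^{C\xi_1})$.

So both ends of the sum (34) are small, uniformly in $x_E$. The same holds for the integral (6). On a compact range of $y$, the function $I(xy^2,1/y,\theta)$ extends continuously to $0\le x\le\infty$, by (26) and (29). Hence $\Phi$ is continuous on $[0,\infty]$.

Let $\epsilon_1,\epsilon_2$ be irrational. By Weyl's criterion, $\theta_q$ is equidistributed as $q$ runs over the points of any sublattice $n\mathbb Z^2$ in an expanding region. Möbius inversion carries this over to primitive vectors, which have density $6/\pi^2$. The quarter ellipse $y_d\le y$ has area $\pi R^2y^2/4$. Therefore
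$$\frac1{R^2}\sum_d\ \longrightarrow\ \frac3\pi\int y\,dy\int\frac{d\theta}{4\pi^2},$$
and (34) becomes (8).

### 5.2 The two limits

For $x\to0$ we insert (29) into (6). We use
$$\int_0^\infty\frac{\sin^2u}{u^2}\,du=\frac\pi2,\qquad\int_0^\infty\frac{\sin^4u}{u^2}\,du=\frac\pi4 .$$
The variable $\eta$ is the smaller of two independent uniform variables on $[0,1]$, so $\overline\eta=1/3$ and $\overline{\eta^2}=1/6$. Hence
$$\Phi(0^+)=12\,\overline\eta-6\,\overline{\eta^2}=3 .$$
This is the linear term of (1).

For $x\to\infty$ and any position of the flux, we replace $I$ by $I_\infty$ in (34). By (25), $|I_\infty|\lesssim\min(v^2,\ln(2+v))$, so the ends of the new sum are small too. The double sum over $d$ and $n$ becomes a single sum over all $q=nd$ in the quadrant:
$$\frac{1-K_2(\tau)}{\alpha}=\Big\langle\frac2{\pi R^2}\sum_q\frac1{y_q}\,\mathcal J\Big(\frac{4|S(q)|}{\pi y_q}\Big)\Big\rangle+o(1).$$

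Now $R^{-2}\sum_q$ tends to $\frac\pi2\int y\,dy$, combined with the mean over $q_1$ and $q_2$ taken independently. By (25) the limit is
$$2\pi\cdot\frac4\pi\,\overline{|S(q)|}=8\,c(\epsilon_1)\,c(\epsilon_2),$$
where $c(\epsilon)$ is the mean of $|\sin\pi n\epsilon|$ over the integers $n$. This mean has the values stated in the Theorem. For irrational positions we get $\Phi(\infty)=32/\pi^2$, and the proof is complete.

In particular, take $\alpha=k^{-\nu}$ with $1-\delta\le\nu<1$ and irrational $\epsilon_i$. Then
$$\lim_{\tau\to0}\ \lim_{k\to\infty}\frac{1-K_2(\tau)}{\alpha}=\frac{32}{\pi^2}\approx3.24,$$
whereas (1) gives 3.

The correction can have either sign. For $(\epsilon_1,\epsilon_2)=(1/2,1/3)$, Ref. [3] has $\overline\eta=1/3$ and $\overline{\eta^2}=2/9$, so (1) gives the coefficient $8/3$. Eq. (9) gives $4/\sqrt3\approx2.31$.

## 6 Conclusion

We have determined the form factor of a rectangle with a weak flux line, to first order in the flux, from short times up to any fixed multiple of the Heisenberg time. The periodic orbit value is exact at this order when $\tau\ll(\alpha k)^{-2/3}$. In that range many levels on a resonant line mix together, and their combined effect is the geometrical phase of an orbit family.

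At longer times the curvature of the energy shell, represented by $\kappa$ in (4), breaks each resonance into separate pairs of levels. The limit that defines $K_2(0)$ lies in this second range. For weak flux, therefore, the summed diffractive term of [3] tends to a non-zero constant, and diffraction changes the level compressibility.

The proof needs the average over the aspect ratio, and it needs the flux to decrease with energy as in (7). We have not tried to optimise $\delta$. At fixed $\alpha$ a typical level is expected to take part in about $\alpha\ln k$ resonances, which the present method does not control. The value of $K_2(0)$ at fixed flux, and for the triangles of [3], remains open. Our result shows that the diagonal approximation cannot be taken for granted in those cases.

## Appendix A

We derive the matrix of Section 3.1. Let $\phi$ solve $\nabla^2\phi=2\pi\alpha\,\delta(\vec r-\vec r_0)$ with Dirichlet conditions, and use the gauge $\vec A=(-\partial_2\phi,\partial_1\phi)$.

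Let $\chi$ be a smooth radial probability density on the disc of radius $\rho=k^{-C}$ about $\vec r_0$, obtained by scaling a fixed profile. Define $\phi_\rho$ and $\vec A_\rho$ with $\chi$ in place of the delta function. Then $\phi\le\phi_\rho\le0$, the two functions agree outside the disc, and $\phi_\rho=O(\alpha L)$. Consider
$$H_\rho=(-i\nabla-\vec A_\rho)^2+2\pi\alpha\chi .$$

We use the Aharonov–Casher factorisation [16]. Write the wave function as $e^{\phi}u$ for the billiard and as $e^{\phi_\rho}u$ for $H_\rho$. The Rayleigh quotients become
$$\frac{\int\omega\,|(\partial_1-i\partial_2)u|^2}{\int\omega\,|u|^2},\qquad\omega=e^{2\phi}\ \text{ or }\ e^{2\phi_\rho}.$$
A point has zero capacity, so every $u\in H_0^1$ is admissible in both. We compare the eigenvalues below $k^3$.

Passing from $e^{2\phi_\rho}$ to $e^{2\phi}$ lowers the numerator. It lowers the denominator by at most $C\rho\|u\|_{L^4}^2\lesssim\rho\|\nabla u\|^2$. The min-max principle gives $E_j\le E_j^\rho+O(k^6\rho)$.

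Conversely, near $\vec r_0$ an eigenfunction of the billiard is, up to a smooth phase, a series in $J_{|l-\alpha|}(\sqrt E\,\varrho)e^{il\vartheta}$, where $\varrho,\vartheta$ are polar coordinates. Bound the coefficients by the norm on the disc $\varrho<k^{-2}$. Since $e^{-\phi}$ is $\varrho^{-\alpha}$ times a smooth function, we get $|\nabla u|\lesssim k^{C'}\varrho^{-2\alpha}$ for $\varrho<k^{-2}/2$, with $C'$ independent of $\rho$. So $u\in H_0^1$, and its Dirichlet integral over the small disc is $O(k^{2C'}\rho)$.

By the diamagnetic inequality for the heat trace, there are $O(E)$ levels below $E$. The min-max principle therefore gives $E_j^\rho\le E_j+O(k^{C''}\rho)$. The same count shows that the levels above $k^3$ are negligible in $\mathcal N$.

The eigenfunctions of $H_\rho$ below $k^3$ have $H^2$ norms bounded by a power of $k$. Restricting $H_\rho$ to the sine modes with $|m|\le k^C$, for a still larger $C$, changes these eigenvalues by an arbitrarily small power of $k$.

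The perturbation is
$$V=2i\vec A_\rho\cdot\nabla+|\vec A_\rho|^2+2\pi\alpha\chi .$$
The sine modes are bounded by $2/\pi$. So the second term has matrix elements $O(\alpha^2L)$, and the third has matrix elements $O(\alpha)$. The diagonal elements of the third are $8\alpha S(m)^2/\pi+O(\alpha\rho|m|)$. The first term is Hermitian and purely imaginary, so its diagonal vanishes.

Extend $\phi_\rho$ by odd reflections to the torus with sides $2a,2b$. Its Fourier coefficients are
$$\frac{2\alpha}{\pi}\,\frac{S(q)\,\hat\chi(q)}{e_q},\qquad|\hat\chi|\le1,\qquad\hat\chi(q)=1+O(\rho|q|).$$
Between plane waves, the first term thus has the elements $\Omega(m,n)\hat\chi(m-n)$. Antisymmetrisation gives (12). The inequality $|m\times n|\le|m-n|\,|n|$ gives (11), because reflecting $n$ can only increase its distance from $m$.

## Appendix B

We prove that, for $m\in\mathcal S$ and any interval $\mathcal I$ of values of $\mu$,
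$$\int_{\mathcal I}\sum_l[e_l-e_m]^{-1}d\mu\lesssim L^2\Big(|\mathcal I|+\frac{k^{-1/3}}{m_*}\Big).\tag{B.1}$$

We use the following theorem of Branton and Sargos [17]. Suppose that $|F''|\asymp\lambda$ on an interval of length $Y$, and let $0<\varepsilon<1/4$. Then the number of integers $n$ in the interval for which $F(n)$ is within $\varepsilon$ of an integer is
$$O\big(Y\lambda^{1/3}+Y\varepsilon+\sqrt{\varepsilon/\lambda}+1\big).$$

Divide the quarter ellipse through $m$ into two graphs of bounded slope. On each of them $\lambda\asymp1/k$. With $\varepsilon\asymp u/k$ we obtain, for $u\ge1$,
$$\#\{l:\ |l-m|\le Y,\ |e_l-e_m|\le u\}\lesssim u+Yk^{-1/3}.\tag{B.2}$$
For $u\gtrsim k$ this follows instead from the elementary count by area.

Take dyadic $u$ and $D$, and consider the sites with $D(l,m)\asymp D$. They satisfy $|l-m|\lesssim D/m_*$. For each of them, the $\mu$ with $|e_l-e_m|\le u$ lie in an interval of length $O(u/D)$.

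If such a $\mu$ belongs to $\mathcal I$, then $|e_l-e_m|\lesssim u+D|\mathcal I|$ at the midpoint of $\mathcal I$. Applying (B.2) there, the total measure for these sites is at most a constant times
$$\Big(u+D|\mathcal I|+\frac{Dk^{-1/3}}{m_*}\Big)\min\Big(|\mathcal I|,\frac uD\Big)\lesssim u\Big(|\mathcal I|+\frac{k^{-1/3}}{m_*}\Big).$$
Dividing by $u$ and summing over the $O(L^2)$ dyadic pairs gives (B.1).

To deduce (15), note that
$$\int g_mg_l\,dE\lesssim L\,[e_m-e_l]^{-1},\qquad g_mg_n\lesssim\frac{g_m+g_n}{[e_m-e_n]},\qquad\sum_{n\notin\mathcal S}g_n\lesssim L .$$
The first two bounds in (15) follow from (B.1) on the whole range of $\mu$. For the third, the set where $|e_m-e_n|\le u$ lies in an interval of length $O(u/D(m,n))$. We apply (B.1) to that interval, divide by $u$, and sum over dyadic $u$.
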